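\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Bound State of an Electron on a $^4$He Droplet and the
Gravitational Running of Polarizabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how graviton loops modify the force that binds an electron to a
neutral body. The correction of relative order $M^2/M_{\rm Planck}^2$ reported
for a helium droplet of mass $M$ cancels. What remains is a running of the
polarizabilities of the body. We obtain it in closed form, at first order in
$G$, for all electric and magnetic multipoles, both static and dynamical. For
dipole polarizabilities $\alpha$ and $\beta$ it produces a two-loop term
$G\hbar e^2(177\alpha+137\beta)\ln r/(20\pi c^3r^6)$ in the potential, which
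is independent of both masses. We derive the resulting shift of the surface
levels of a dilute droplet. For two Planck-mass droplets differing by one
microgram, its effect on the relative difference of the binding energies is
of order $10^{-59}$.
\end{abstract}

Quantum gravity makes definite predictions at low energies, but they are
suppressed by the Planck length and none has been tested. It is natural to look
for a system in which this suppression is lifted. Haghighat and Loran \cite{HL}
proposed an electron bound to a superfluid $^4$He droplet of mass
$M\approx M_{\rm Planck}\approx22\,\mu$g. They modelled the droplet as a charged
scalar and reported a graviton correction to its photon vertex of relative size
$GM^2\ln M$, which would change the binding energy by about one percent. In
this Letter we show that this term cancels, and we calculate the logarithmic
correction that takes its place. We use Gaussian units with $\hbar=c=1$, and
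$m$ is the electron mass.

The droplet is neutral, and it binds the electron because it is polarizable
\cite{surface}. A spherical body with electric multipole polarizabilities
$\alpha_\ell$ gives the potential
\be
V(r)=-\sum_{\ell\ge1}\frac{\alpha_\ell\,e^2}{2r^{2\ell+2}}.
\label{multi}
\ee
We denote the magnetic polarizabilities by $\beta_\ell$ and write
$\alpha=\alpha_1$, $\beta=\beta_1$. The question is thus how gravitons
renormalize these quantities. The general answer is Eq.~(\ref{main}) below. Its
lowest entry is
\be
\frac{d\alpha_2}{d\ln\mu}=\frac{G}{10\pi}\,(177\alpha+137\beta),
\label{a2}
\ee
where $\mu$ is the renormalization scale.

We treat general relativity as an effective field theory \cite{Donoghue}. In
this framework the one-loop corrections to the Coulomb potential of point
charges are known \cite{Coulomb}, as is the two-graviton force between tidally
deformable bodies \cite{Ford}. Neither involves the electromagnetic
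polarizabilities. Quantum corrections to Eq.~(\ref{multi}) have been calculated
without gravity \cite{BT}. The closest work is that of Elkhidir, Martin,
Parra-Martinez and Saketh \cite{Love}. They found that graviton loops make the
dipole polarizabilities of a point mass run at order $G^2M$, independently of
the polarizabilities already present. We calculate the terms of order $G$,
which are linear in the polarizabilities and mix different multipoles. To our
knowledge they have not been obtained before. In the potential they exceed the
$G^2M$ term for $r^2\ll\alpha/GM$, which for helium means $r\ll10^{11}$~m. We
use the known method of reading anomalous dimensions from unitarity cuts and
partial waves \cite{cuts}, applied to gravity with massless particles in
Ref.~\cite{RGofGR}. As in Ref.~\cite{Love}, we identify the infrared poles by
the soft-graviton theorem.

We begin with the term of order $GM^2$. By Weinberg's theorem \cite{Weinberg},
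virtual gravitons with energies between $\lambda$ and $\Lambda$ multiply an
amplitude by $1-\frac12\mathcal B\ln(\Lambda/\lambda)$, up to a phase, where
\be
\mathcal B=\frac{G}{2\pi}\sum_{i,j}\eta_i\eta_jm_im_jf(\vartheta_{ij}),\qquad
f(\vartheta)=\frac{2\vartheta\cosh2\vartheta}{\sinh\vartheta},\qquad
\cosh\vartheta_{ij}=\frac{p_i\cdot p_j}{m_im_j}.
\label{W}
\ee
Here $\eta_i=+1$ for outgoing and $-1$ for incoming particles. In
$D=4-2\epsilon$ dimensions the infrared pole is $\mathcal B/4\epsilon$, and
there are no additional collinear poles \cite{Weinberg,ASS}. Since
$f=2+\frac{11}{3}\vartheta^2+\cdots$, the two legs of the droplet contribute
\be
\mathcal B_M=\frac{GM^2}{\pi}\,[f(0)-f(\vartheta)]
=\frac{11\,Gt}{3\pi}+O\!\left(\frac{Gt^2}{M^2}\right),
\qquad t=-2M^2(\cosh\vartheta-1).
\label{BM}
\ee
The term $-f(\vartheta)$ is the vertex graph. At $t=0$ it gives
$-(GM^2/\pi)\ln\lambda$, which is the infrared logarithm in Eq.~(5) of
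Ref.~\cite{HL}. The term $f(0)$ comes from the self-energies of the external
legs, which were omitted there, and it cancels this logarithm. The finite parts
cancel as well, because the Ward identity fixes the vertex at $t=0$ to be the
total charge for every $M$. These facts are standard. The cancellation of
apparent $GM^2$ corrections was studied by Donoghue and Torma \cite{DT}.

Consider now the Compton scattering $p+k\to p'+k'$ of a photon by a neutral
spinless body with no internal excitations at the energies of interest. Define
\be
x=s-M^2,\qquad y=u-M^2,\qquad \nu=\frac{s-u}{4M},\qquad x+y+t=0 .
\ee
Up to helicity phases, the most general local, parity-even amplitudes that
preserve and reverse the photon helicity are \cite{HH}
\be
A_+=\frac{2\pi}{M}(M^4-su)\,P_+(\nu^2,t),\qquad
A_-=-2\pi Mt\,P_-(\nu^2,t).
\label{contact}
\ee
The coefficients of the polynomials $P_\pm$ are the static and dynamical
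polarizabilities. For large $M$ one has
$A/8\pi M=P_E\,{\bf E}\cdot{\bf E}'^*+P_B\,{\bf B}\cdot{\bf B}'^*$, with
$P_\pm=P_E\pm P_B$.

To fix the normalization, note that Eq.~(\ref{multi}) corresponds to the energy
$-\frac12\alpha_\ell(\partial_{i_1}\cdots\partial_{i_\ell}\phi)^2/[\ell!\,(2\ell-1)!!]$
in an electrostatic potential $\phi$. Evaluate it on harmonic functions
$e^{i{\bf k}\cdot{\bf x}}$ with complex ${\bf k}$ and ${\bf k}^2=0$, for which
$t=2{\bf k}\cdot{\bf k}'$. Doing the same for magnetic fields gives
\be
P_\pm(0,t)=\sum_{\ell\ge1}\frac{2(\alpha_\ell\pm\beta_\ell)}{(2\ell)!}\,t^{\ell-1}
=\alpha\pm\beta+\frac{t}{12}(\alpha_2\pm\beta_2)+\cdots .
\label{norm}
\ee

We need the one-loop correction to Eq.~(\ref{contact}) at first order in $G$
and in $P_\pm$. We separate loop momenta of order $M$ from soft ones
\cite{regions}. The former give no logarithms of the photon momenta, and their
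local contributions are part of the measured polarizabilities. This includes
every correction of relative order $GM^2$, so we need not assume that $GM^2$ is
small.

Each soft loop has at most three propagators. After expansion in $1/M$ it
either has no scale or depends on just one of $x$, $y$ and $t$. The soft
amplitude therefore has the form
\be
A_{\rm soft}=(-x)^{-2\epsilon}a_s+(-y)^{-2\epsilon}a_u+(-t)^{-\epsilon}a_t ,
\label{form}
\ee
where $a_s,a_u,a_t$ are rational in the invariants at each order in $1/M$.
Their poles in $\epsilon$ are fixed by the three discontinuities.

The intermediate state is the body and a photon in the $s$ and $u$ channels,
and two photons in the $t$ channel. On one side of each cut stands the
amplitude (\ref{contact}), and on the other a tree amplitude of graviton
exchange. Let $w=\cos^2(\theta/2)$, where $\theta$ is the centre-of-mass angle
of the gravitational scattering. The nonvanishing tree amplitudes preserve
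helicity and are \cite{trees}
\be
\mathcal M_{\rm body\,\gamma}=8\pi Gs\,\frac{w}{1-w},\qquad
\mathcal M_{++}=\frac{8\pi Gt}{w(1-w)},\qquad
\mathcal M_{+-}=8\pi Gt\,\frac{w^3}{1-w}.
\label{tree}
\ee
In the last two, $t$ is the squared energy of the photon pair. The
$t$-channel cut of $A_-$ contains $\mathcal M_{++}$, and that of $A_+$
contains $\mathcal M_{+-}$.

Rescattering multiplies a partial wave with angular momentum $J$ and helicity
$h$ by an integral of $\mathcal M\,d^J_{hh}$, where
$d^J_{hh}=w^hP^{(0,2h)}_{J-h}(2w-1)$. All of these integrals follow from one
formula. Put $N=J-h$, insert the Rodrigues formula for the Jacobi polynomial,
and integrate by parts $N$ times. This gives
\begin{align}
\int_0^1\frac{w^h\,d^J_{hh}\,dw}{(1-w)^{1+\epsilon}}
&=\frac{(1+\epsilon)\cdots(N+\epsilon)}{N!}\,
\frac{\Gamma(-\epsilon)\,\Gamma(J+h+1)}{\Gamma(J+h+1-\epsilon)}\nonumber\\
&=-\frac1\epsilon-H_{J-h}-H_{J+h}+O(\epsilon),
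\label{jacobi}
\end{align}
with $H_n=1+\frac12+\cdots+\frac1n$ and $H_0=0$. For $\mathcal M_{+-}$ we also
use $w^3/(1-w)=w^2/(1-w)-w^2$ and $\int_0^1w^2d^J_{22}\,dw=\delta_{J2}/5$.

Accordingly, let $K_s$ be the operator that multiplies the $s$-channel wave $J$
by
\be
K_J=H_{J-1}+H_{J+1},
\label{K}
\ee
and let $K_u$ be its crossed counterpart. Let $L$ multiply the $t$-channel wave
$J$ by
\be
L_J=2H_J\quad\mbox{for }A_-,\qquad
L_J=H_{J-2}+H_{J+2}+\tfrac15\delta_{J2}\quad\mbox{for }A_+ .
\label{L}
\ee
A polynomial amplitude has finitely many partial waves, so these operators act
by finite sums.

The two-body phase space is $x/8\pi s$ in the $s$ channel, where rescattering
can occur before or after the contact interaction. In the $t$ channel it is
$1/8\pi$. There the Bose factor $\frac12$ is compensated by the two equal poles
of $\mathcal M_{++}$, or by the two helicity assignments in $\mathcal M_{+-}$.
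In $D$ dimensions each phase space acquires the factor
$[4k_{\rm cm}^2w(1-w)/\mu^2]^{-\epsilon}$, with $4k_{\rm cm}^2=x^2/s$ or $t$.
A normalization common to all channels is absorbed in $\mu$. Unitarity then
gives
\begin{align}
{\rm Im}_s\,A_{\rm soft}&=-Gx\left(\frac{\mu^2s}{x^2}\right)^{\epsilon}
\left[\frac1\epsilon+K_s+O(\epsilon)\right]A,\nonumber\\
{\rm Im}_t\,A_{\rm soft}&=-\frac{Gt}{2}\left(\frac{\mu^2}{t}\right)^{\epsilon}
\left[\frac1\epsilon+L+O(\epsilon)\right]A .
\label{disc}
\end{align}
Four-dimensional helicity amplitudes suffice here. The pole comes only from
forward rescattering, whose residue is independent of $D$ and multiplies the
unchanged amplitude $A$. The rest of each integral is finite.

Since ${\rm Im}(-x-i0)^{-2\epsilon}=x^{-2\epsilon}\sin2\pi\epsilon$ and
${\rm Im}(-t-i0)^{-\epsilon}=t^{-\epsilon}\sin\pi\epsilon$,
Eqs.~(\ref{form}) and (\ref{disc}) imply, up to finite terms,
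\begin{align}
A_{\rm soft}=-\frac{G}{2\pi}\bigg\{
&x\left(\frac{\mu^2s}{(-x)^2}\right)^{\epsilon}
\left(\frac1{\epsilon^2}+\frac{K_s}{\epsilon}\right)
+y\left(\frac{\mu^2u}{(-y)^2}\right)^{\epsilon}
\left(\frac1{\epsilon^2}+\frac{K_u}{\epsilon}\right)\nonumber\\
&+t\left(\frac{\mu^2}{-t}\right)^{\epsilon}
\left(\frac1{\epsilon^2}+\frac{L}{\epsilon}\right)\bigg\}A .
\end{align}
The double poles cancel because $x+y+t=0$. The remaining pole is
\begin{align}
&\frac{G}{\pi\epsilon}\left[x\ln\frac{-x}{M}+y\ln\frac{-y}{M}
+\frac t2\ln(-t)\right]A\nonumber\\
&\qquad-\frac{G}{2\pi\epsilon}\left[tL+xK_s+yK_u+x\ln\frac{s}{M^2}
+y\ln\frac{u}{M^2}\right]A .
\label{pole}
\end{align}
Its infrared part is $\mathcal BA/4\epsilon$. Taking the photon mass to zero in
Eq.~(\ref{W}), and including the phase by analytic continuation, we have
\be
\mathcal B=\frac{4G}{\pi}\left[x\ln\frac{-x}{M}+y\ln\frac{-y}{M}
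+\frac t2\ln(-t)\right]+\mathcal B_M .
\label{BC}
\ee
The term $\mathcal B_M$ must be subtracted along with the rest. It belongs to
the scaleless graphs, in which the infrared pole cancels an ultraviolet one.

The ultraviolet pole is what remains of Eq.~(\ref{pole}) after this
subtraction. A pole $-\gamma A/2\epsilon$ is accompanied by
$-\gamma A\ln\mu$, so independence of $\mu$ requires $dA/d\ln\mu=\gamma A$.
We obtain
\be
\boxed{\;\frac{dA_\pm}{d\ln\mu}=\left\{\frac{G}{\pi}\left[tL+xK_s+yK_u
+x\ln\frac{s}{M^2}+y\ln\frac{u}{M^2}\right]+\frac{\mathcal B_M}{2}\right\}A_\pm\;}
\label{main}
\ee
to all orders in $1/M$. At each order the right side is again of the form
(\ref{contact}). Equation~(\ref{main}) is therefore the complete
anomalous-dimension matrix of the polarizabilities at first order in $G$. It is
gauge independent, since only on-shell amplitudes have been used.

The static limit is simple. At $\nu=0$ we have $x=y=-t/2$, so that
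$k_{\rm cm}\to0$ for large $M$. The operator $K_s$ maps the term $t^{\ell-1}$
of $P_\pm$ to $K_\ell t^{\ell-1}$, plus lower powers of $t$ multiplied by
powers of $k_{\rm cm}^2$. The latter drop out. The $\nu$-independent part of
$P_-$ is a pure $J=0$ wave in the $t$ channel, and that of $P_+$ is a pure
$J=2$ wave. On these parts $L$ takes the values
\be
L_-=0,\qquad L_+=H_4+\tfrac15=\tfrac{137}{60}.
\ee
Using Eqs.~(\ref{BM}) and (\ref{norm}) we find, for $M\to\infty$,
\be
\frac{d(\alpha_{\ell+1}\pm\beta_{\ell+1})}{d\ln\mu}
=\frac{G}{\pi}(2\ell+1)(2\ell+2)\left(L_\pm+\frac{11}{6}-H_{\ell-1}-H_{\ell+1}\right)
(\alpha_\ell\pm\beta_\ell)+\cdots .
\label{ladder}
\ee
The dots stand for the contribution of $tL$ acting on the $\nu$-dependent terms
of $P_\pm$. By dimensional analysis it is absent for $\ell=1$.

For the dipole amplitudes, $K_s=K_u=\frac32$ at all energies. Since
$x\ln(s/M^2)+y\ln(u/M^2)\to8\nu^2$, they give
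\be
\frac{dP_\pm}{d\ln\mu}=\frac{G}{\pi}\left[\left(L_\pm+\frac13\right)t+8\nu^2\right]
(\alpha\pm\beta).
\ee
Thus $\alpha$ and $\beta$ do not run at this order, and no positive power of
$M$ survives. The quadrupole combinations $\alpha_2+\beta_2$ and
$\alpha_2-\beta_2$ run at the rates $157G(\alpha+\beta)/5\pi$ and
$4G(\alpha-\beta)/\pi$. Half their sum is Eq.~(\ref{a2}).

There are three checks on this calculation. First, the nonlocal poles in
Eq.~(\ref{pole}), obtained from the cuts, agree with those of Eq.~(\ref{BC}),
obtained from the soft theorem. This tests the sign and weight of every cut.
Second, for large $M$ and photon energy $\omega$,
\[
{\rm Re}\,\mathcal B=\frac{2G|t|}{\pi}\left[\ln\frac{4\omega^2}{|t|}+\frac16\right],
\]
in agreement with the direct integration in Eq.~(3.18) of Ref.~\cite{Love}.
This tests the coefficient $\frac{11}{6}$.

Third, the term $\frac15\delta_{J2}$ adds $(G/10\pi)(\alpha+\beta)\omega^2t\ln(-t)$
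to $A_+/8\pi M$ at small angles. It should describe the deflection of light by
the vacuum stress around the body. The Casimir--Polder potential \cite{FS}
gives $\langle{\bf E}^2\rangle=(23\alpha-7\beta)/2\pi r^7$ and
$\langle{\bf B}^2\rangle=(23\beta-7\alpha)/2\pi r^7$. Hence
$T_{00}=(\alpha+\beta)/\pi^2r^7$, with Fourier transform
$-(\alpha+\beta)q^4\ln q^2/60\pi$. A static, conserved and traceless stress
tensor has $T_{\mu\nu}n^\mu n^\nu=\frac32T_{00}$ along a light ray
perpendicular to ${\bf q}$. The deflection amplitude
$4G\omega^2T_{\mu\nu}n^\mu n^\nu/q^2$ then reproduces the term above, with
$t=-q^2$.

We now return to the electron. Integrating out quanta of wavelength of order
$r$ leaves a Schr\"odinger Hamiltonian $\mathcal H$, coupled to radiation below
a cutoff $\Lambda\ll1/r$. The quantum correction of order $Ge^2$, linear in
$\alpha$ and $\beta$, arises at two loops. By dimensional analysis its spin-
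and velocity-independent part at order $r^{-6}$ is
\be
\delta V=\frac{Ge^2}{r^6}\left[c_1\ln(\mu r)+c_2\ln(\Lambda r)+c_3\right].
\label{ansatz}
\ee
Here the coordinates are chosen so that the $G$-independent potential has no
logarithms, as in Ref.~\cite{BT}. Energy levels cannot depend on $\mu$ or
$\Lambda$, and this fixes $c_1$ and $c_2$. The same reasoning is used for the
static potential in QCD \cite{BPSV}. There are no double logarithms, because
the one-loop graph with an $\alpha_2$ vertex has no divergence at $r\neq0$.

To find $c_1$ we list the counterterms that can enter.
\begin{itemize}
\item A divergence involving both particles is polynomial in the momentum
transfer and affects only $r=0$.
\item Bulk counterterms of order $G$ vanish on shell \cite{DvN}. Counterterms
with a single massless leg on a spinless particle either renormalize its mass
and charge or are proportional to the field equations. Field redefinitions turn
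such terms into contact interactions and two-photon operators.
\item A two-photon counterterm on the electron is a polarizability of order
$Ge^2/m$. It contributes at order $r^{-7}$.
\item The two-photon counterterms on the body are given by Eq.~(\ref{main}).
At order $r^{-6}$, only $\alpha_2$ couples to the field of a charge at rest.
\end{itemize}
Therefore $\delta V-\alpha_2(\mu)e^2/2r^6$ is independent of $\mu$, and
Eq.~(\ref{a2}) gives $c_1=(177\alpha+137\beta)/20\pi$.

To find $c_2$ we use Bethe's formula \cite{Bethe} for the shift of a level $n$
by photons below the cutoff,
\be
\delta E_{\rm rad}=\frac{2}{3\pi}\sum_j|{\bf d}_{nj}|^2(E_j-E_n)^3
\ln\frac{\Lambda}{|E_j-E_n|}.
\label{Bethe}
\ee
The dipole moment is the sum of ${\bf d}_1=e{\bf x}_e$ and the induced moment
${\bf d}_2=\alpha e\nabla(1/r)$. The coefficient of $\ln\Lambda$ is
$(1/3\pi)\langle[\dot{\bf d},[\mathcal H,\dot{\bf d}]]\rangle$, and its two
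cross terms are equal in a stationary state. With $V_N=-GMm/r$ and reduced mass
$m_r$, their part of order $G\alpha e^2$ follows from
\be
[\dot{\bf d}_2,[\mathcal H,\dot{\bf d}_1]]
=\frac{\alpha e^2}{m\,m_r}\,\partial_i\partial_j\frac1r\;\partial_i\partial_jV_N
=-\frac{6G\alpha e^2}{r^6}\left(1+\frac Mm\right).
\ee
Cancellation of $\ln\Lambda$ requires $c_2=4\alpha(1+M/m)/\pi$. Gravitons below
the cutoff couple to the mass quadrupole $Q_{ij}$ and give a logarithm
proportional to $G\langle[\ddot Q_{ij},[\mathcal H,\ddot Q_{ij}]]\rangle$. Its
terms linear in the potential contain two powers of the velocity, so they do
not affect $c_2$. The same is true of higher electromagnetic multipoles.

Defining $\alpha_2$ at $\mu=1/r_0$, we arrive at
\be
\boxed{\;\delta V=\frac{Ge^2}{\pi r^6}\left[\frac{177\alpha+137\beta}{20}\,
\ln\frac{r}{r_0}+4\alpha\left(1+\frac Mm\right)\ln(\Lambda r)+\pi c_3\right].\;}
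\label{pot}
\ee
The first logarithm is the gravitational running, and it is independent of both
masses. The second combines with Eq.~(\ref{Bethe}) into a Lamb shift in which
gravity enters only through the Newtonian force. We have not calculated $c_3$.
In this potential it cannot be distinguished from a change of $\alpha_2$, which
must be measured in any case.

Finally, we apply the first term of Eq.~(\ref{pot}) to the surface states of a
droplet of radius $R$. Here we make an approximation: we add the contributions
of the individual atoms, working to first order in their number density $n_0$.
This omits many-body terms, including those due to the Newtonian field of the
other atoms. From now on $\alpha$ is the atomic polarizability, $\beta$ is
negligible, and $r_0\approx(20\,{\rm eV})^{-1}\approx100$~\AA\ is set by the
atomic excitation energy. The logarithm comes from frequencies between $1/r$
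and $1/r_0$. These lie far above the vibrations of the liquid, so the atoms
respond as free particles.

For an electron at height $z$ above the surface,
\be
\int_{\rm ball}F(r)\,d^3x=\frac{\pi}{R+z}\int_z^{z+2R}F(r)\,r\,(r-z)(z+2R-r)\,dr .
\ee
Take $F=r^{-4}$ and $F=r^{-6}\ln(r/r_0)$, and put $g=\pi n_0\alpha e^2/2$. For
$r_0\ll z\ll R$ this gives
\begin{align}
V(z)&=-\frac gz+\frac gR\left(\ln\frac{2R}{z}+\frac12\right)+\cdots,
\label{V0}\\
\delta V(z)&=\frac{59\,Gg}{20\pi z^3}\left[\ln\frac{z}{r_0}+\frac{7}{12}
-\frac{3z}{2R}\left(\ln\frac{z}{r_0}+\frac34\right)+\cdots\right].
\label{V1}
\end{align}
With a hard wall at $z=0$ and $R\to\infty$, the levels are $E_n=-g/2an^2$,
where $a=1/mg$. The radial wave functions start as $\chi_n'(0)z$, with
$\chi_n'(0)^2=4/n^3a^3$.

In the dilute limit $a/r_0$ is large. The range $r_0\ll z\ll a$ then gives the
leading logarithm
\be
\delta E_n=\frac{59}{40\pi}\,Gg\,\chi_n'(0)^2\ln^2\frac{a}{r_0}.
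\label{shift}
\ee
The constant $c_3$, the region $z\lesssim r_0$ and the $1/R$ term of
Eq.~(\ref{V1}) yield at most one power of $\ln(a/r_0)$. The mass of the droplet
therefore enters Eq.~(\ref{shift}) only through the dependence of $\chi_n'(0)$
on $R$.

This dependence follows from the identity
$\chi'(0)^2=2m\langle dV/dz\rangle$, obtained by multiplying the radial
equation by $\chi'$ and integrating. With Eq.~(\ref{V0}) it reads
$\chi'(0)^2=(2/a)\,[\langle z^{-2}\rangle-\langle z^{-1}\rangle/R]$. To evaluate
the first term, add $j(j+1)/2mz^2$ to the potential. Equality of the mixed
derivatives of the energy gives
$\delta\langle z^{-2}\rangle=-(2/aR)\,\partial_j\langle\ln z\rangle$ at $j=0$.
The ground state $z^{j+1}e^{-z/(j+1)a}$ has
$\langle\ln z\rangle=\psi(2j+3)+\ln[(j+1)a/2]$, where $\psi$ is the digamma
function. Its derivative at $j=0$ is $\pi^2/3-3/2$. Using
$\langle z^{-2}\rangle=2/a^2$ and $\langle z^{-1}\rangle=1/a$ at lowest order,
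and writing $G=\ell_{\rm Planck}^2$, we obtain
\be
\frac{\delta E_1}{|E_1|}=\frac{59}{5\pi}\,\frac{\ell_{\rm Planck}^2}{a^2}
\left[1-\left(\frac{\pi^2}{3}-1\right)\frac aR\right]\ln^2\frac{a}{r_0},
\label{final}
\ee
where $|E_1|=g/2a$. The running weakens the binding, and the part that depends
on the droplet mass decreases as $M^{-1/3}$.

For liquid $^4$He, $a\approx76$~\AA\ is comparable to $r_0$. The logarithm is
then not large, and Eq.~(\ref{final}) gives only the order of magnitude, about
$10^{-53}$. A droplet of Planck mass has $R\approx0.33$~mm. For two such
droplets differing by one microgram, the running contributes about $10^{-59}$
to the relative difference of the binding energies, while the electrostatic
curvature term in Eq.~(\ref{V0}) contributes about $10^{-5}$.

\end{document}
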